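\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Xr}{\mathfrak X_{\mathrm{rat}}}
\newcommand{\Xb}{\mathfrak X_{\mathrm{bir}}}
\newcommand{\aut}{\mathfrak{aut}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thmm}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
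\newtheorem{obs}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\begin{document}

\title{Birationally integrable Lie algebras on complex projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mar\'{\i}n and Nicolau proved that, on a complex projective surface, a finite-dimensional Lie algebra spanned by rational vector fields with birational flows is regularizable. We prove this in every dimension $n$, for algebras that are only generated by such fields. We then drop the hypothesis of finite dimension. Let $\g$ be any Lie algebra all of whose elements have birational flows. We show that $\g$ is an extension of a finite-dimensional reductive algebra by a solvable ideal of derived length at most $n$. If $\g$ has no quotient isomorphic to $\C$ or $\mf{sl}_2(\C)$, then each of its finitely generated subalgebras is finite-dimensional and regularizable. Neither exception can be removed, even on $\p^2$.
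\end{abstract}

\section{Introduction}

Let $M$ be a complex projective manifold. A rational vector field on $M$ is birationally integrable when its flow consists of birational transformations. Holomorphic vector fields have this property, and so do their transforms by birational maps. The regularization problem asks for a converse: given a Lie algebra of birationally integrable vector fields, is there a birational model of $M$ on which all its elements are holomorphic?

D.~Mar\'{\i}n and M.~Nicolau \cite[Theorem~3]{MN} gave a positive answer when $M$ is a surface and the algebra has finite dimension. Their proof depends on the birational theory of foliated surfaces and on normal forms, so it is specific to dimension two. Two older results in arbitrary dimension are related to the problem. H.~Umemura \cite{Ume}, following Painlev\'e, attached algebraic groups to differential equations whose general solution depends rationally on the initial conditions. A.~Huckleberry and D.~Zaitsev \cite[Theorem~1]{HZ} regularized connected Lie groups of birational maps that act by automorphisms on an open subset of $M$. No invariant open subset is given in the present problem.

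More is known for affine varieties. H.~Kraft and M.~Zaidenberg \cite[Theorem~A]{KZ} showed that connected algebraic groups of automorphisms generate an algebraic group if their Lie algebras generate a finite-dimensional one. Recently M.~A.~Belabbas \cite{Bel} removed the hypothesis of finite dimension: a finitely generated Lie algebra consisting of locally finite derivations of an affine algebra is always finite-dimensional. The solvable case had been treated by M.~Chitayat, D.~Daigle and A.~Regeta \cite{CDR}. These last two results use the local finiteness of the adjoint action, which fails for vector fields with poles.

Our aim is to remove both restrictions from the theorem of Mar\'{\i}n and Nicolau, the one on $\dim M$ and the one on the dimension of the algebra. The first can simply be deleted. For the second, the statement suggested by the affine case is that every finitely generated algebra of birationally integrable vector fields is regularizable. We show that this is false on $\p^2$, but true on every $M$ for algebras that do not map onto $\C$ or $\mf{sl}_2(\C)$. For arbitrary algebras we obtain a structure theorem. We do not attempt to extend the normal forms of \cite{MN} to higher dimension.

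The proof has four steps. In Section~\ref{Sfin} we treat finite-dimensional algebras by bounding degrees in analytic families and applying Weil's theorem. In Section~\ref{Sspec} we show that the eigenvalues of a birationally integrable vector field span a $\Q$-vector space of bounded dimension, and that such a bound forces a Lie algebra of vector fields to have a solvable ideal of finite codimension. In Section~\ref{Slin} we remove abelian ideals one at a time, replacing each vector field by its linear part along a fibration. In Section~\ref{Sperf} a residue computation shows that the removed ideals are locally finite modules, unless a certain Lie group contains a totally geodesic hypersurface. This is where $\C$ and $\mf{sl}_2(\C)$ appear. Section~\ref{Send} contains further criteria and the counterexamples.

\section{Statement of the main results}

Throughout, $M$ is a connected complex projective manifold of dimension $n$ and $K=\C(M)$. We write $\Xr(M)$ and $\aut(M)$ for the Lie algebras of rational and of holomorphic vector fields, and $\Aut_0(M)$ for the identity component of $\Aut(M)$, which is an algebraic group. A \emph{model} of $M$ is a projective manifold $M'$ with a birational map $M'\dashrightarrow M$, which we use to identify $\Xr(M')$ with $\Xr(M)$ and $\Bir(M')$ with $\Bir(M)$. The notions of birational integrability and regularizability are those of \cite[\S2]{MN}.

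\begin{defin}
A vector field $X\in\Xr(M)$ is \emph{birationally integrable} if there is a group morphism $\C\to\Bir(M)$, $t\mapsto\phi^X_t$, that agrees with the local flow of $X$ on a Euclidean neighborhood of $\{0\}\times V$ in $\C\times M$, for some non-empty Zariski open set $V$. It is \emph{unipotent} if, in addition, $(t,p)\mapsto\phi^X_t(p)$ is a rational map. A \emph{birationally integrable Lie algebra} is a subalgebra of $\Xr(M)$, of any dimension, contained in the set $\Xb(M)$ of birationally integrable vector fields.
\end{defin}

Unipotent vector fields are the rationally integrable derivations of A.~Dubouloz and A.~Liendo~\cite{DL}.

\begin{defin}
A subset of $\Xr(M)$ is \emph{regularizable} if it is contained in $\aut(M')$ for some model $M'$. It is \emph{locally regularizable} if all its finite subsets are regularizable.
\end{defin}

Our first result is \cite[Theorem~3]{MN} when $n=2$ and the generators span the algebra as a vector space.

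\begin{thmm}\label{T1}
A finite-dimensional subalgebra of $\Xr(M)$ that is generated, as a Lie algebra, by birationally integrable vector fields is regularizable. In particular, each element of $\Xb(M)$ is regularizable.
\end{thmm}

The remaining results make no assumption on the dimension of the algebra. We denote the derived length by $\dl$.

\begin{thmm}\label{T2}
Let $\g$ be a birationally integrable Lie algebra on $M$.
\begin{enumerate}[(1)]
\item $\g$ has a largest solvable ideal $\rad\g$. It has finite codimension and $\dl(\rad\g)\le n+1$.
\item The unipotent elements of $\rad\g$ form an ideal $\mf u$ of $\g$ with $\dl(\mf u)\le n$, and $\g/\mf u$ is isomorphic to a reductive subalgebra of $\aut(M')$ for some model $M'$.
\end{enumerate}
In particular, if $\g$ has no non-zero abelian ideal consisting of unipotent vector fields, for instance if $\g$ is simple, then $\g$ is finite-dimensional and regularizable.
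\end{thmm}

Both bounds are attained for every $n$ (Remark~\ref{sharp}). The algebra $\C[x]\partial_y$ of \cite[Example~5.10]{MN} shows that local regularizability is the most one can ask for in general. The next theorem identifies the only two obstructions to it.

\begin{thmm}\label{T3}
Let $\g$ be a birationally integrable Lie algebra on $M$ with no quotient isomorphic to $\mf{sl}_2(\C)$.
\begin{enumerate}[(1)]
\item $\g$ is the semidirect sum of $\rad\g$ and a regularizable semisimple subalgebra.
\item If $\g$ has no quotient isomorphic to $\C$ either, then $\g$ is locally regularizable. If moreover $\g$ is finitely generated, it is finite-dimensional and regularizable.
\end{enumerate}
\end{thmm}

Assertion (2) applies to every algebra without subalgebras of codimension one. It may be compared with the theorem of S.~Cantat and Y.~de~Cornulier \cite{CC} that birational actions of groups with property FW are pseudo-regularizable. The hypotheses are needed. On $\p^2$ there are finitely generated birationally integrable Lie algebras of infinite dimension, one solvable and one perfect (Examples~\ref{E1} and~\ref{E2}). On $\p^4$ there is a birationally integrable Lie algebra without a Levi subalgebra (Example~\ref{E3}).

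Finally, we characterize the regularizable algebras among all finitely generated ones. We call $X\in\g$ \emph{$\ad$-finite} if each element of $\g$ lies in a finite-dimensional $\ad_X$-invariant subspace.

\begin{thmm}\label{T4}
For a finitely generated subalgebra $\g\subset\Xr(M)$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\g$ is regularizable;
\item every element of $\g$ is birationally integrable, and $\g$ is generated by $\ad$-finite elements;
\item every element of $\g$ is $\ad$-finite, and $\g$ is generated by birationally integrable elements.
\end{enumerate}
\end{thmm}

This gives a quasi-projective version of the theorem of Belabbas (Corollary~\ref{qp}).

\section{Finite-dimensional algebras}\label{Sfin}

In this section we prove Theorem~\ref{T1} and attach an algebraic group to each regularizable algebra. The main tool is the semicontinuity of the degree, other forms of which are used in \cite{HZ} and \cite{BF}.

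Fix an embedding $M\subset\p^N$ with homogeneous coordinate ring $\bigoplus_d R_d$. The \emph{degree} of a rational self-map of $M$ is the least $d$ for which it can be written $[P_0:\cdots:P_N]$ with $P_i\in R_d$. By B\'ezout's theorem, a bound on this degree bounds the degree of the graph. We can therefore use the following form of Weil's theorem \cite{Weil}, taken from \cite[Theorem~2.5]{Can}.

\begin{teo}[Weil]\label{Weil}
A subgroup of $\Bir(M)$ of bounded degree is contained in $\Aut(M')$ for some model $M'$.
\end{teo}

\begin{lema}\label{an}
Let $T$ be a complex manifold, $B\subset M$ a non-empty connected open set and $F\colon T\times B\to M$ a holomorphic map. The set $T_d$ of those $t$ for which $F(t,\cdot)$ agrees with a rational map of degree at most $d$ is a closed analytic subset of $T$.
\end{lema}

\begin{proof}
The question is local on $T$, and by the identity principle we may shrink $B$. So we can write $F=[F_0:\cdots:F_N]$ with holomorphic functions $F_i$ having no common zero. Then $t\in T_d$ if and only if the linear system
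\[
P_i(p)F_j(t,p)=P_j(p)F_i(t,p),\qquad p\in B,\quad 0\le i,j\le N,
\]
has a non-zero solution $(P_i)\in R_d^{N+1}$. This is the vanishing of a family of determinants that are holomorphic in $t$.
\end{proof}

\begin{lema}\label{crit}
Let $X\in\Xr(M)$ be holomorphic on a non-empty connected open set $B$, and let its local flow $\varphi_t$ be defined on $B$ for $|t|<\varepsilon$. If $\varphi_t$ agrees with a rational map for uncountably many $t$, then $X\in\Xb(M)$.
\end{lema}

\begin{proof}
Some $T_d$ is uncountable, hence is the whole disc. The resulting rational maps $\phi_t$ are dominant and satisfy $\phi_s\circ\phi_t=\phi_{s+t}$ for small $s,t$. So they are birational, and the germ of $t\mapsto\phi_t$ extends to a morphism $\C\to\Bir(M)$. Let $V$ be the complement of the poles of $X$. Each point of $V$ lies in a connected open set $B'\Subset V$ that meets $B$. For small $t$ the local flow is defined on $B'$, and agrees there with $\phi_t$ by the identity principle.
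\end{proof}

We call $(\gamma_t)_{t\in T}\subset\Bir(M)$ an \emph{analytic family} if for each $t_0\in T$ there is a non-empty Zariski open set $V$ such that $(t,p)\mapsto\gamma_t(p)$ is given by a holomorphic map near $\{t_0\}\times V$. The composition of two analytic families is an analytic family over the product of the parameter spaces. The flow of $X\in\Xb(M)$ is an analytic family, since $\phi^X_t=\phi^X_{t-t_0}\circ\phi^X_{t_0}$. Near a point where $X$ and $Y\in\Xr(M)$ are holomorphic we have, for small $t$,
\begin{equation}\label{taylor}
(\phi^X_t)^*Y=\sum_{k\ge0}\frac{t^k}{k!}\ad_X^kY .
\end{equation}

\begin{lema}\label{fam}
Let $(\gamma_t)_{t\in T}$ be an analytic family with $T$ connected.
\begin{enumerate}[(a)]
\item The degree of $\gamma_t$ is bounded. If it is at most $d$ on a non-empty open subset of $T$, it is at most $d$ on $T$.
\item If $Y,Y'\in\Xr(M)$ and $E\subset\Xr(M)$ is a finite-dimensional subspace, then $\{t:[\gamma_t^*Y,Y']=0\}$ and $\{t:\gamma_t^*Y\in E\}$ are closed analytic subsets of $T$.
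\end{enumerate}
\end{lema}

\begin{proof}
Assertion (a) follows from Lemma~\ref{an} and Baire's theorem. For (b), each $t_0$ has a neighborhood $T_0$ for which there is a ball $B\subset M$ such that $(\gamma_t^*Y)(p)$ is holomorphic on $T_0\times B$, and $Y'$ and the elements of $E$ are holomorphic on $B$. By evaluating at points of $B$, and taking minors in the second case, we express both conditions by holomorphic equations in $t$.
\end{proof}

We shall also use the following remark. If $B$ is a non-empty open subset of a model $M'$, by noetherianity there are $p_1,\dots,p_m\in B$ whose common stabilizer in $\Aut_0(M')$ is trivial. Then
\begin{equation}\label{orbit}
\Aut_0(M')\longrightarrow (M')^m,\qquad \gamma\longmapsto(\gamma p_1,\dots,\gamma p_m)
\end{equation}
is an isomorphism onto a locally closed subvariety.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\g$ be the algebra. We begin with an argument modelled on \cite[\S1.2]{Kac}. If $X,Y\in\g\cap\Xb(M)$, then by \eqref{taylor} the field $e^{t\ad_X}Y=(\phi^X_t)^*Y$ lies in $\g\cap\Xb(M)$ for small $t$. Differentiating, we see that the linear span of $\g\cap\Xb(M)$ is a subalgebra, hence equals $\g$. So $\g$ has a basis $X_1,\dots,X_r$ in $\Xb(M)$. Let $\phi^i$ be the flow of $X_i$ and let $\Gamma$ be the group generated by these flows.

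By Lemma~\ref{fam}(a), the maps $\Psi_t=\phi^1_{t_1}\circ\cdots\circ\phi^r_{t_r}$, $t\in\C^r$, have degree at most some $d$. Each element of $\Gamma$ belongs to an analytic family
\[
\gamma_s=\phi^{i_1}_{s_1}\circ\cdots\circ\phi^{i_k}_{s_k},\qquad s\in\C^k.
\]
Near a point where $\g$ is holomorphic, $\g$ integrates to a local action of a Lie group \cite[Chapter~II]{Pal}. Using canonical coordinates of the second kind on that group, we find for each small $s$ some $t$ such that $\gamma_s=\Psi_t$ on a small open set, and hence in $\Bir(M)$. Thus $\deg\gamma_s\le d$ for small $s$, and so for all $s$ by Lemma~\ref{fam}(a). Since $d$ does not depend on the family, Theorem~\ref{Weil} gives a model with $\Gamma\subset\Aut(M')$.

The group $\Aut(M')/\Aut_0(M')$ acts with finite kernel on the lattice $H^2(M',\Z)/\text{torsion}$ \cite{Lie}. A divisible group has no non-trivial morphism to $\mathrm{GL}_b(\Z)$ or to a finite group. Hence each $\phi^i$ takes values in $\Aut_0(M')$. By \eqref{orbit} it is holomorphic near $t=0$, so it is a one-parameter subgroup of this Lie group and $X_i\in\aut(M')$.
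\end{proof}

For a subalgebra $\h\subset\aut(M')$, let $G(\h)\subset\Bir(M)$ be the Zariski closure in $\Aut_0(M')$ of the group $\Gamma$ generated by the flows of $\h$. We put $G(X)=G(\C X)$. This connected algebraic group does not depend on the model. Indeed, if also $\h\subset\aut(M'')$, the Zariski closure of the diagonal copy of $\Gamma$ in $\Aut_0(M')\times\Aut_0(M'')$ preserves the graph of $M'\dashrightarrow M''$. Its two projections are therefore injective, and are isomorphisms onto the two closures of $\Gamma$.

It follows that $G(\h)$ is a closed subgroup of $G(\h')$ when $\h\subset\h'$, and that conjugation by $f\in\Bir(M)$ is an isomorphism of algebraic groups $G(\h)\to G(f^*\h)$. If $\h$ is abelian or solvable, so is $G(\h)$. A torus in $G(\h)$ has dimension at most $n$, because a faithful torus action is generically free.

\begin{lema}\label{grp}
Let $X,Y\in\Xb(M)$ and let $\h$ be a regularizable Lie algebra.
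\begin{enumerate}[(a)]
\item $X$ is unipotent if and only if $G(X)$ is a unipotent group, if and only if the trajectories of $X$ through the points of some non-empty open set are rational in $t$.
\item For every holomorphic $1$-form $\alpha$ on $M$, the function $\alpha(X)$ is constant and $\alpha([X,Y])=0$. If all holomorphic $1$-forms vanish on $\h$, then $G(\h)$ is linear.
\item If $\h$ is solvable, the elements of $[\h,\h]$ are unipotent.
\end{enumerate}
\end{lema}

\begin{proof}
(a) The exponential map of a unipotent group is algebraic, and a rational flow has rational general trajectories. If the trajectories through an open set are rational, \eqref{orbit} shows that $t\mapsto\phi^X_t$ is a morphism of algebraic groups. Its image is unipotent and equals $G(X)$.

(b) Holomorphic $1$-forms are closed and are holomorphic on every model. So $\alpha(X)$ is constant by Theorem~\ref{T1}, and $\alpha([X,Y])=X\alpha(Y)-Y\alpha(X)=0$. If all these forms vanish on $\h$, then $G(\h)$ acts trivially on the Albanese variety. It is then linear, by the Nishi--Matsumura theorem \cite{Mat} that the kernel of $\Aut_0(M')\to\operatorname{Alb}(M')$ is affine.

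(c) The group $G=G(\h)$ is the product of its center and its largest connected linear subgroup $L$ \cite{Ros}. Hence $[G,G]=[L,L]$, which is unipotent by the Lie--Kolchin theorem. Its Lie algebra contains $[\h,\h]$.
\end{proof}

\section{Local eigenvalues and the radical}\label{Sspec}

We call a Lie algebra \emph{almost solvable} if it has a solvable ideal of finite codimension. It then has a largest solvable ideal, its radical, and the quotient is finite-dimensional and semisimple. The purpose of this section is to prove that birationally integrable Lie algebras are almost solvable. Most of the argument is local.

Let $\g$ be a Lie algebra of holomorphic vector fields on a connected complex manifold $B$. We put $\rk\g=\max_p\dim\{X(p):X\in\g\}$. A linear map defined on a subspace of $\g$ is \emph{local} if it factors through the $k$-jet at $p$, for some $k$ and some $p\in B$.

\begin{defin}
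A number $c\in\C$ is a \emph{local eigenvalue} of $X\in\g$ if there are an $\ad_X$-invariant subspace $W\subset\g$ and a non-zero local linear form $\lambda$ on $W$ with $\lambda\circ\ad_X=c\lambda$. We denote by $\rho(X)$ the dimension of the $\Q$-span of the local eigenvalues of $X$, and we put $\rho(\g)=\sup_{X\in\g}\rho(X)$.
\end{defin}

For example, if $X(p)=0$ and $\g$ spans $T_pB$, then $[X,Y](p)=-DX_p\,Y(p)$, so the eigenvalues of $-DX_p$ are local eigenvalues. The number $\rho(\g)$ does not increase when we pass to a subalgebra, restrict $\g$ to a connected submanifold to which it is tangent, or project it by a submersion. In the last two cases one just pulls back $W$ and $\lambda$.

\begin{lema}\label{spec}
Let $\g\subset\Xr(M)$ be a subalgebra that is holomorphic on a non-empty Zariski open set $B$, and let $X\in\g$. If $X$ is birationally integrable then $\rho(X)\le n$. If $X$ is unipotent then $\rho(X)=0$. If $X$ is $\ad$-finite then $\rho(X)\le 2n$.
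\end{lema}

\begin{proof}
Let $c$ be a local eigenvalue, given by a form $\lambda$ on $W$ that factors through $k$-jets at $p$. Suppose first that $X\in\Xb(M)$, and put $\phi=\phi^X$ and $G=G(X)$. Some care is needed, because a map regularizing $X$ need not be a local isomorphism at $p$.

Let $\mathcal M$ be the field of germs of meromorphic functions of $t$ at $0$. The $\phi_t$ with $t$ small are Zariski dense in $G$, so $R\mapsto R(\phi_t)$ identifies $\C(G)$ with a subfield $\mathcal K\subset\mathcal M$. Let $x_1,\dots,x_n$ be regular parameters of the algebraic local ring $\mathcal O_{M,p}$. For $f\in\mathcal O_{M,p}$, the Taylor series $F$ of $f\circ\phi_t$ at $p$ lies in $\mathcal M[[x]]$. We claim that it lies in $\mathcal K[[x]]$. The function $(\gamma,q)\mapsto f(\gamma q)$ is rational on $G\times M$, so it is a quotient of two elements of $\mathcal O_{G,e}\otimes\mathcal O_{M,p}$. This gives an identity $QF=P$ with $P,Q\in\mathcal K[[x]]$ and $Q\ne0$. Apply a $\mathcal K$-linear projection $\pi\colon\mathcal M\to\mathcal K$ to all coefficients. We get $Q\,\pi(F)=P$, whence $F=\pi(F)$, as claimed.

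Choose $Y\in W$ with $\lambda(Y)=1$ and extend $\lambda$ to all $k$-jets at $p$. The claim, applied to the functions $x_i$ and $Yx_i$, shows that the Taylor coefficients of $\phi_t^*Y$ at $p$ lie in $\mathcal K$. By \eqref{taylor} we have $\lambda(\phi_t^*Y)=e^{ct}$. Hence $e^{ct}=\chi(\phi_t)$ for some $\chi\in\C(G)$. By density $\chi(\gamma\gamma')=\chi(\gamma)\chi(\gamma')$, so $\chi$ is a character of $G$ and $c=d\chi(X)$. A character that is trivial on the maximal torus of $G$ is trivial on the linear part of $G$, so it factors through an abelian variety and is trivial. Thus the character group has rank at most $n$, and it is trivial if $G$ is unipotent. This proves the first two assertions.

If $X$ is $\ad$-finite, $\lambda$ is non-zero on some finite-dimensional invariant subspace, so $c$ is an eigenvalue of $\ad_X$ on $\Xr(M)$. Choose eigenvectors $Y_1,\dots,Y_r$, $r\le n$, with eigenvalues $c_i$, that form a basis of the $K$-span of all eigenvectors. If $\sum f_iY_i$ has eigenvalue $c$, then $Xf_i=(c-c_i)f_i$. Non-zero eigenfunctions of $X$ with $\Q$-independent eigenvalues are algebraically independent, since their monomials have distinct eigenvalues. So the eigenvalues of $X$ on $K$ span a $\Q$-space of dimension at most $n$, and $\rho(X)\le 2n$.
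\end{proof}

\begin{lema}\label{basic}
Let $\g$ be a Lie algebra of holomorphic vector fields on $B$.
\begin{enumerate}[(a)]
\item If $\g$ is almost solvable, the projection $\g\to\g/\rad\g$ is local.
\item If $\g\to\mf s_1\oplus\cdots\oplus\mf s_j$ is a surjective morphism onto a sum of finite-dimensional simple algebras, and each component is local, then the sum of the ranks of the $\mf s_i$ is at most $\rho(\g)$.
\item If an ideal $I$ and the quotient $\g/I$ are almost solvable, so is $\g$, and $\dl(\rad\g)\le\dl(\rad I)+\dl(\rad(\g/I))$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Let $\mf r=\rad\g$, fix $p\in B$, and let $\g^k$ consist of the elements with zero $k$-jet at $p$. Since $[\g,\g^{k+1}]\subset\g^k$, the subspace $\bar{\mf r}=\bigcap_k(\mf r+\g^k)$ is an ideal and $\bar{\mf r}^{(j)}\subset\bigcap_k(\mf r^{(j)}+\g^k)$. As $\bigcap_k\g^k=0$, this ideal is solvable, so $\bar{\mf r}=\mf r$. Since $\mf r$ has finite codimension, $\g^k\subset\mf r$ for large $k$.

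(b) Take $X$ mapping to an element of a Cartan subalgebra on which the simple roots have $\Q$-independent values. Each of these values is an eigenvalue of $\ad_X$ on some $\mf s_i$, hence a local eigenvalue of $X$.

(c) We first check that $\mf r=\rad I$ is stable under each derivation $D$ of $I$. The image of $D\mf r$ in $I/\mf r$ is an ideal. Let $\delta$ be the multilinear iterated bracket in $m=2^{\dl(\mf r)}$ variables whose vanishing expresses the solvability of $\mf r$. Applying $D^m$ to $\delta(y_1,\dots,y_m)=0$, with $y_i\in\mf r$, gives $m!\,\delta(Dy_1,\dots,Dy_m)\in\mf r$. So the image of $D\mf r$ is solvable, hence zero. Thus $\mf r$ is an ideal of $\g$. All derivations of $I/\mf r$ are inner, so $\g/\mf r\cong I/\mf r\oplus\g/I$, and the assertion follows.
\end{proof}

We call $\g$ \emph{imprimitive} if some open subset of $B$ is a product $B_1\times B_2$ of polydiscs of positive dimension on which every element of $\g$ projects to a vector field on $B_1$. This is the case if $\g$ has an ideal $I$ with $0<\rk I<\dim B$, because $I$ then spans an involutive $\g$-invariant distribution near a general point. The next lemma is the key step of this section.

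\begin{lema}\label{dich}
If $\rk\g=\dim B$, $\rho(\g)<\infty$ and $\dim\g=\infty$, then $\g$ is imprimitive.
\end{lema}

\begin{proof}
We may assume that $B$ is a ball in $\C^m$. We regard the $1$-jet $j^1Y$ of a vector field as a vector of $m+m^2$ holomorphic functions. For a subspace $W\subset\g$, let $J(W)$ be the span of $j^1W$ over the field of meromorphic functions on $B$. Its dimension is the maximum, over $q\in B$, of the dimension of the space of $1$-jets of $W$ at $q$.

Choose $W$ of finite codimension with $\nu=\dim J(W)$ minimal, and put
\[
I=\{Y\in\g: j^1Y\in J(W)\}\supset W.
\]
By minimality, $J(W')=J(W)$ for every subspace $W'\subset I$ of finite codimension. For $X\in\g$ there is a holomorphic matrix $C_X$ such that $j^1[X,Y]=X(j^1Y)+C_X\,j^1Y$ for all $Y$. Taking $W'=\{Y\in W:[X,Y]\in W\}$ and using the Leibniz rule, we see that the operator $X+C_X$ preserves $J(W)$. Hence $I$ is an ideal of $\g$, of infinite dimension. If $\rk I<m$ we are done. Otherwise we shrink $B$ so that some $Y_1,\dots,Y_m\in I$ form a frame, and we write $Y=\sum_i f_i^Y\,Y_i$ for $Y\in I$.

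We claim that $1$-jets of elements of $I$ can be prescribed independently at general points. The elements of $I$ with zero $1$-jet at $q_1,\dots,q_{k-1}$ form a subspace of finite codimension, so their $1$-jets at a general point $q_k$ form a space of dimension $\nu$. By induction, the map $Y\mapsto(j^1Y(q_1),\dots,j^1Y(q_k))$ on $I$ has rank $k\nu$ for some $(q_i)\in B^k$, hence for $(q_i)$ in a dense open set. For such points its image is the product of its $k$ projections.

For $Y\in I$ and $q\in B$, the field $Y-\sum_i f_i^Y(q)Y_i$ belongs to $I$ and vanishes at $q$. Its linear part is the value at $q$ of the field of endomorphisms $\Theta_Y=\sum_i df_i^Y\otimes Y_i$. Suppose that $\Theta_Y$ is not nilpotent at some point. It is then not nilpotent on an open set, in which we choose $k>\rho(\g)$ general points $q_i$. For any scalars $a_i$, the claim provides $X\in I$ that vanishes at every $q_i$ with linear part $a_i\Theta_Y(q_i)$. For suitable $a_i$, this $X$ has $k$ local eigenvalues that are independent over $\Q$, a contradiction. So every $\Theta_Y$ is nilpotent everywhere.

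The $\Theta_Y(q)$, $Y\in I$, are the linear parts of the elements of $I$ vanishing at $q$, so they form a Lie algebra. By Engel's theorem they have a common non-zero kernel. Hence the maximal rank $m'$ of the differentials $df_i^Y$ is less than $m$. Also $m'>0$, since $\dim I=\infty$. Near a general point choose coordinates $z_1,\dots,z_m$ with $z_1,\dots,z_{m'}$ among the $f_i^Y$. Then all the $f_i^Y$ are functions of $z_1,\dots,z_{m'}$. For $X\in\g$ we have
\[
Xf_i^Y=f_i^{[X,Y]}-\sum_j f_j^Y f_i^{[X,Y_j]},
\]
so $Xz_1,\dots,Xz_{m'}$ are functions of $z_1,\dots,z_{m'}$ too. Thus $\g$ is imprimitive.
\end{proof}

\begin{prop}\label{local}
If $\rho(\g)<\infty$, then $\g$ is almost solvable and $\dl(\rad\g)\le2\rk\g$. If $\rho(\g)=0$, then $\g$ is solvable and $\dl(\g)\le\rk\g$.
\end{prop}

For algebras already known to be solvable, the bound $2\rk\g$ is in \cite{MP}.

\begin{proof}
We use induction on $m=\rk\g$, the case $m=0$ being trivial.

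\smallskip
{\bf 1.} Suppose that $\dim B=m$. If $\g$ is imprimitive, we apply the induction hypothesis to the image and the kernel of the projection to $B_1$. Their ranks are at most $\dim B_1$ and $\dim B_2$. Both assertions follow, the first by Lemma~\ref{basic}(c).

Otherwise $\g$ is finite-dimensional by Lemma~\ref{dich}, and $\rk I=m$ for each non-zero ideal $I$. If $\g$ is semisimple, then $\rho(\g)>0$ by Lemma~\ref{basic}(a),(b), and there is nothing to prove. If not, $\g$ has a non-zero abelian ideal $\mf a$. As $\rk\mf a=m$, there are local coordinates with $\mf a=\langle\partial_1,\dots,\partial_m\rangle$. Then $\g=\mf a\oplus\g_0$, where $\g_0$ consists of linear vector fields. A $\g_0$-invariant subspace of $\mf a$ is an ideal, so $\g_0$ is irreducible. Its radical therefore consists of scalars, and $\dl(\rad\g)\le2$. If $\rho(\g)=0$, then $\g_0$ consists of nilpotent matrices, so $\g_0=0$ by Engel's theorem and $\g$ is abelian.

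\smallskip
{\bf 2.} In general, $\g$ defines a regular foliation of dimension $m$ on a dense open subset of $B$. Step~1 applies to the restriction $\g_L$ of $\g$ to each local leaf $L$. This proves the second assertion at once. For the first, consider the kernels of the maps from $\g$ onto the simple factors of all the algebras $\g_L/\rad\g_L$. These maps are local by Lemma~\ref{basic}(a). Given $j$ distinct kernels, $\g$ maps onto the sum of the $j$ simple quotients, so $j\le\rho(\g)$ by Lemma~\ref{basic}(b). Hence the intersection $\mf r$ of all the kernels has finite codimension, and $\g/\mf r$ is semisimple. The restriction of $\mf r$ to each $L$ lies in $\rad\g_L$. So $\mf r^{(2m)}$ vanishes on every $L$, and is zero.
\end{proof}

\begin{teo}\label{almost}
Let $\g\subset\Xr(M)$ be a subalgebra each of whose elements is birationally integrable or $\ad$-finite. Then $\g$ is almost solvable. If every element of $\g$ is unipotent, then $\g$ is solvable and $\dl(\g)\le n$.
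\end{teo}

For locally nilpotent derivations of a reduced affine algebra, the last assertion is proved in \cite{Bel}.

\begin{proof}
A finitely generated subalgebra $\h\subset\g$ is holomorphic outside the poles of its generators, so Lemma~\ref{spec} and Proposition~\ref{local} apply to it. This proves the last assertion. In general it shows that $\h$ is almost solvable with $\dl(\rad\h)\le2n$. By Lemma~\ref{basic}, the semisimple algebra $\h/\rad\h$ has rank at most $2n$, so its dimension is bounded. Choose $\h_0$ for which this dimension is maximal.

Let $\h_0\subset\h\subset\h'$ be finitely generated. The kernel of $\h\to\h'/\rad\h'$ is solvable, so the image has $\h/\rad\h$ as a quotient. In the same way $\dim\h/\rad\h\ge\dim\h_0/\rad\h_0$. By maximality, the inclusion induces an isomorphism $\h/\rad\h\cong\h'/\rad\h'$. Hence the union of the $\rad\h$, for $\h\supset\h_0$, is an ideal of $\g$ of derived length at most $2n$, with quotient $\h_0/\rad\h_0$.
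\end{proof}

\section{Abelian ideals and linearization}\label{Slin}

In this section we prove Theorem~\ref{T2}. We start with a normal form for commuting unipotent vector fields.

\begin{lema}\label{normal}
Let $\mf a$ be an abelian Lie algebra of unipotent vector fields. There is a birational identification of $M$ with a product $Z\times\C^r$, with coordinates $(x,y)$, such that
\[
\partial_{y_1},\dots,\partial_{y_r}\in\mf a\subset\mf t:=\{b(x)\cdot\partial_y: b\in\C(Z)^r\}.
\]
Every element of the $K$-span of $\mf a$ that commutes with $\mf a$ lies in $\mf t$, and is thus unipotent.
\end{lema}

\begin{proof}
Let $Y_1,\dots,Y_r\in\mf a$ be a basis of $K\mf a$ over $K$. By Theorem~\ref{T1} and Lemma~\ref{grp}(a), their flows define an algebraic action of the vector group $\C^r$ on a model. General orbits have dimension $r$, so general stabilizers are finite, hence trivial. By Rosenlicht's theorems \cite[Theorems~2 and~10]{Ros}, an action of a connected solvable linear group has a rational quotient $Z$ that admits a rational section. This gives the identification, with $Y_i=\partial_{y_i}$. A field $\sum b_i\partial_{y_i}$ commutes with all the $\partial_{y_j}$ exactly when it lies in $\mf t$, and its flow is then $(x,y+tb(x))$.
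\end{proof}

Suppose now that $\mf a$ is an ideal of a birationally integrable Lie algebra $\g$. For $X\in\g$ the brackets $[\partial_{y_i},X]$ lie in $\mf t$. Hence
\[
X=X_0+\big(A(x)y+b(x)\big)\cdot\partial_y,
\]
with $X_0$ a rational vector field on $Z$ and $A,b$ rational. We put $\ell(X)=X_0+A(x)y\cdot\partial_y$ and call $\ell$ a \emph{linearization} of $\g$ along $\mf a$. It is a morphism of Lie algebras $\g\to\Xr(M)$. Its kernel $\g\cap\mf t$ is an abelian ideal containing $\mf a$, and $[X,Y]=[\ell(X),Y]$ for $Y\in\ker\ell$. If $\mf a=0$, then $\ell$ is the identity.

\begin{prop}\label{lin}
Let $X\in\g$.
\begin{enumerate}[(a)]
\item $\ell(X)$ is birationally integrable.
\item $\ell(X)$ is unipotent if and only if $X$ is unipotent.
\item Let $Y\in\ker\ell$. For $p$ in a non-empty Zariski open set, $t\mapsto\big((\phi_t^{\ell(X)})^*Y\big)(p)$ is the derivative of a meromorphic function on $\C$ with values in $T_pM$.
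\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi_t$ be the local flow of $X_0$, and let $A_t(x)$ solve $\frac{d}{dt}A_t(x)=A(\psi_t(x))A_t(x)$ with $A_0=\mathrm{Id}$. The local flows of $\ell(X)$ and $X$ are
\[
\big(\psi_t(x),A_t(x)y\big)\quad\text{and}\quad\big(\psi_t(x),A_t(x)(y+\beta_t(x))\big),\qquad \beta_t(x)=\int_0^tA_s(x)^{-1}b(\psi_s(x))\,ds .
\]
For small fixed $t$ the second map is rational in $(x,y)$. So $\psi_t$ and $A_t$ are rational in $x$, and (a) follows from Lemma~\ref{crit}.

By Theorem~\ref{T1}, both $X$ and $\ell(X)$ are regularizable. So the coordinates of their trajectories through the points of a Zariski open set are meromorphic on $\C$. Letting $y$ vary, we find that $A_t(x)$ and $\beta_t(x)$ are meromorphic on $\C$ for general $x$.

For (b) we use Lemma~\ref{grp}(a). If the general trajectories of $X$ are rational in $t$, so are $\psi_t(x)$ and $A_t(x)$. Conversely, if $\psi_t(x)$ and $A_t(x)$ are rational in $t$, then $\beta_t(x)$ is a meromorphic function with rational derivative, so it is rational.

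Finally, $(\phi_t^{\ell(X)})^*(X-\ell(X))=\frac{d}{dt}\beta_t(x)\cdot\partial_y$. Subtracting this identity from the corresponding one for $X+Y\in\g$ gives (c).
\end{proof}

\begin{lema}\label{rigid}
Let $\g$ be a birationally integrable Lie algebra and let $\mf a\subset[\g,\g]$ be an abelian ideal of $\g$. The unipotent elements of $\mf a$ form a subspace $\mf a_u$ containing $[\g,\mf a]$.
\end{lema}

\begin{proof}
Fix $X\in\g$ with flow $\phi$. For $Y,Y'\in\mf a$, formula \eqref{taylor} gives $[\phi_t^*Y,Y']=0$ for small $t$, and Lemma~\ref{fam}(b) extends this to all $t$. So the span $\tilde{\mf a}$ of all the $\phi_t^*\mf a$ is abelian. Holomorphic $1$-forms vanish on $\mf a$ by Lemma~\ref{grp}(b), hence on $\tilde{\mf a}$. By Theorem~\ref{T1} and Lemma~\ref{grp}(b), each finite-dimensional subspace $\h\subset\tilde{\mf a}$ is regularizable, and $G(\h)=T_\h\times U_\h$ is the product of a torus and a vector group.

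The tori $T_\h$ increase with $\h$ and have dimension at most $n$, so there is a largest one, $T$. Let $\mf v=\bigcup_\h\Lie U_\h$. Then $\tilde{\mf a}$ lies in the abelian algebra $\Lie T\oplus\mf v$, whose unipotent elements are those of $\mf v$. In particular $\mf a_u=\mf a\cap\mf v$ is a subspace.

The flow $\phi$ normalizes $T$ and $\mf v$. The induced morphism from the divisible group $\C$ to $\Aut(T)=\mathrm{GL}_{\dim T}(\Z)$ is trivial. Therefore $\phi_t^*Y-Y\in\mf v$ for $Y\in\mf a$ and all $t$. Differentiating at $t=0$ at a general point, we get $[X,Y]\in K\mf v$. Since $[X,Y]\in\mf a$ commutes with $\mf v$, it is unipotent by Lemma~\ref{normal}.
\end{proof}

We call a composition of finitely many linearizations a \emph{reduction}. By Proposition~\ref{lin}, a reduction $L$ has birationally integrable image and solvable kernel, and $L(X)$ is unipotent if and only if $X$ is.

\begin{proof}[Proof of Theorem~\ref{T2}]
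By Theorem~\ref{almost}, $\mf r=\rad\g$ exists and has finite codimension. We first show, by induction on the derived length of $[\g,\mf r]$, that some reduction kills $[\g,\mf r]$.

Suppose that $[\g,\mf r]\neq0$ and let $\mf a$ be the last non-zero term of its derived series. By Lemma~\ref{rigid}, $\mf a_u$ is an ideal of $\g$. If $\ell$ is a linearization along $\mf a_u$, then $\ell(\mf a)$ is central in $\ell(\g)$. The space $\mf a$ is spanned by brackets $[X,Y]\in\mf a$ with $X,Y\in\g$. For such a bracket, $\ell(X)$, $\ell(Y)$ and $\ell([X,Y])$ span a nilpotent Lie algebra. By Theorem~\ref{T1} and Lemma~\ref{grp}(c), $\ell([X,Y])$ is unipotent, and so is $[X,Y]$. Hence $\mf a=\mf a_u\subset\ker\ell$. The induction hypothesis now applies to $\ell(\g)$, whose radical is $\ell(\mf r)$.

After this reduction the image of $\mf r$ is central. Its unipotent elements form a subspace, since the flow of a sum of commuting fields is the composition of their flows. We linearize once more along this central ideal, and call $L$ the total reduction. Its kernel is solvable, consists of unipotent fields, and contains all the unipotent elements of $\mf r$. So $\ker L=\mf u$. By Theorem~\ref{almost} we have $\dl(\mf u)\le n$, and $[\mf r,\mf r]\subset\mf u$ gives $\dl(\mf r)\le n+1$.

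The radical $L(\mf r)$ of $L(\g)$ is central and has no non-zero unipotent element. By Lemma~\ref{grp}(b), the elements of $L(\mf r)$ on which all holomorphic $1$-forms vanish form a subspace of finite codimension. For any finite-dimensional $\h$ in this subspace, $G(\h)$ is the product of a torus $T$ and a vector group $U$, and $\h\cap\Lie U=0$. So $\dim\h\le\dim T\le n$. It follows that $L(\g)\cong\g/\mf u$ is finite-dimensional and reductive. It is regularizable by Theorem~\ref{T1}.

If $\mf u\ne0$, the last non-zero term of its derived series is an abelian ideal of unipotent fields. This proves the final assertion.
\end{proof}

\section{Algebras without quotients $\C$ and $\mf{sl}_2(\C)$}\label{Sperf}

In this section we prove Theorem~\ref{T3}. We say that a Lie algebra satisfies $(*)$ if it has no quotient isomorphic to $\C$ or $\mf{sl}_2(\C)$. Such an algebra is perfect. The condition enters through the following lemma.

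\begin{lema}\label{triple}
A finite-dimensional Lie algebra $\mf q$ satisfying $(*)$ contains no hyperplane $\mf k$ with $[[\mf k,\mf k],\mf k]\subset\mf k$.
\end{lema}

\begin{proof}
Suppose that $\mf k$ is such a hyperplane. If it is a subalgebra, the quotient of $\mf q$ by the largest ideal contained in $\mf k$ is a transitive algebra of vector fields on a germ of curve. By Lie's classification it is $\C$, the affine algebra or $\mf{sl}_2(\C)$, and each case contradicts $(*)$.

So $\mf q=\mf k+[\mf k,\mf k]$. The subspace $\mf i=\mf k\cap[\mf k,\mf k]$ is stable under $\ad\mf k$, hence is an ideal. We have $\mf q/\mf i=\bar{\mf k}\oplus\C z$, where $\bar{\mf k}$ and $\C z$ are the images of $\mf k$ and $[\mf k,\mf k]$. For $u,v\in\bar{\mf k}$ write $[u,v]=\omega(u,v)z$, with $\omega\neq0$. The map $\ad_z$ preserves $\bar{\mf k}$, and is bijective on it because $\mf q/\mf i$ is perfect. The Jacobi identity then gives
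\[
\omega(u,v)w+\omega(v,w)u+\omega(w,u)v=0,\qquad u,v,w\in\bar{\mf k},
\]
so $\dim\bar{\mf k}=2$. A perfect Lie algebra of dimension three is $\mf{sl}_2(\C)$, which again contradicts $(*)$.
\end{proof}

\begin{lema}\label{res}
Let $G$ be a connected algebraic group whose Lie algebra $\mf q$ satisfies $(*)$, and let $u$ be a rational function on $G\times M$. Assume that, for each $\xi\in\mf q$, the function $t\mapsto u(\exp(t\xi)\gamma,p)$ is meromorphic with zero residues for all $(\gamma,p)$ in a non-empty Zariski open set. Then each component of the polar divisor of $u$ has the form $G\times D'$.
\end{lema}

\begin{proof}
We regard the elements of $\mf q$ as right-invariant vector fields on $G$, and thus as vector fields on $G\times M$. Suppose that a polar component $D$ is not of the stated form. Then $\mf q$ is not tangent to $D$. Near a general point of $D$ we can write $D=\{h=0\}$ and $u=a/h^k$, where $k\ge1$, the function $a$ is a unit, and some $\xi h$ is a unit. Fix $w\in D$ in this neighborhood and expand
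\[
h(\exp(t\xi)w)=h_1t+h_2t^2+\cdots,\qquad a(\exp(t\xi)w)=a_0+a_1t+\cdots .
\]
The coefficients $h_j=(\xi^jh)(w)/j!$ and $a_j$ are polynomials in $\xi$, and $a_0$ is a non-zero constant.

If $h_1(\xi)\ne0$, then $u(\exp(t\xi)w)$ has an isolated pole at $t=0$. Its integral over a small circle is a limit of the corresponding integrals for general points close to $w$, so its residue is zero. Substituting $t=h_1s$, we see that $h_1^{2k-1}$ times this residue is the coefficient of $s^{k-1}$ in
\[
\frac{a_0+a_1h_1s+a_2h_1^2s^2+\cdots}{(1+h_2s+h_3h_1s^2+h_4h_1^2s^3+\cdots)^k}.
\]
This coefficient is a polynomial in $\xi$, so it vanishes on all of $\mf q$. On the hyperplane $h_1=0$ it equals $\binom{-k}{k-1}a_0h_2^{k-1}$. Hence $k\ge2$ and, for all $w\in D$ in our neighborhood,
\begin{equation}\label{geod}
(\xi h)(w)=0\ \Longrightarrow\ (\xi^2h)(w)=0 .
\end{equation}

Fixing the coordinate in $M$, we obtain from $D$ a germ of smooth hypersurface $S=\{h=0\}$ in $G$. Let $\nabla$ be the torsion-free connection on $G$ defined by $\nabla_\xi\eta=\frac12[\xi,\eta]$ for $\xi,\eta\in\mf q$. The Hessian of $h$ is $\nabla dh(\xi,\eta)=\frac12(\xi\eta+\eta\xi)h$. By \eqref{geod} and polarization it vanishes on $TS$. So $\nabla$ preserves the vector fields tangent to $S$, and the curvature $R(\xi,\eta)\zeta=-\frac14[[\xi,\eta],\zeta]$ maps triples of vectors tangent to $S$ to vectors tangent to $S$. A tangent space of $S$ is then a hyperplane of $\mf q$ forbidden by Lemma~\ref{triple}.
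\end{proof}

A module is \emph{locally finite} if it is a sum of finite-dimensional submodules.

\begin{prop}\label{lf}
Let $\ell$ be a linearization of a birationally integrable Lie algebra $\g$, and let $\mf q\subset\ell(\g)$ be a finite-dimensional subalgebra satisfying $(*)$. Then $\ker\ell$ is a locally finite $\mf q$-module.
\end{prop}

\begin{proof}
By Theorem~\ref{T1} we may assume that $\mf q\subset\aut(M)$. Since $\mf q$ is perfect, $G=G(\mf q)$ is linear by Lemma~\ref{grp}(b). Perfect linear Lie algebras are algebraic \cite[Corollary~7.9]{Bor}, so $\Lie G=\mf q$. For $Y\in\ker\ell$ and $f\in K$, consider the rational function $u(\gamma,p)=\big((\gamma^*Y)f\big)(p)$ on $G\times M$. If $\xi\in\mf q$, then
\[
u(\phi^\xi_t\circ\gamma,p)=df_p\circ(d\gamma_p)^{-1}\Big(\big((\phi_t^\xi)^*Y\big)(\gamma p)\Big).
\]
By Proposition~\ref{lin}(c), this function of $t$ has zero residues for general $(\gamma,p)$. By Lemma~\ref{res} there is a non-empty affine open set $V\subset M$ with $u\in\mathcal O(G\times V)=\mathcal O(G)\otimes\mathcal O(V)$. So the functions $(\gamma^*Y)f$, $\gamma\in G$, span a finite-dimensional space. Letting $f$ run over a transcendence basis of $K$, we conclude that the fields $\gamma^*Y$ span a finite-dimensional space. It is $G$-invariant, hence $\ad\mf q$-invariant by \eqref{taylor}.
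\end{proof}

We shall use a standard fact: an abelian ideal $N$ of finite codimension in a finitely generated Lie algebra $\g$ is a finitely generated $\g/N$-module. It holds because $\g/N$ is finitely presented.

\begin{proof}[Proof of Theorem~\ref{T3}]
The proof of Theorem~\ref{T2} provides a chain of surjective linearizations
\[
\g=\g_0\to\g_1\to\cdots\to\g_k,\qquad\dim\g_k<\infty.
\]
Let $N_i$ be the kernel of $\g_i\to\g_{i+1}$.

\smallskip
{\bf 1.} Suppose that $\g$ is finitely generated and satisfies $(*)$. The same is then true of each $\g_i$. If $\g_{i+1}$ is finite-dimensional, the $\g_{i+1}$-module $N_i$ is finitely generated, and it is locally finite by Proposition~\ref{lf}. So $\g_i$ is finite-dimensional. By descending induction $\dim\g<\infty$, and Theorem~\ref{T1} shows that $\g$ is regularizable.

\smallskip
{\bf 2.} Suppose only that $\g$ has no quotient $\mf{sl}_2(\C)$. A Levi subalgebra $\mf s_k$ of $\g_k$ then satisfies $(*)$. We construct, by descending induction, subalgebras $\mf s_i\subset\g_i$ that map isomorphically onto $\mf s_k$ and over which $\g_i$ is locally finite. The preimage of $\mf s_{i+1}$ in $\g_i$ is an extension of $\mf s_{i+1}$ by $N_i$. By Proposition~\ref{lf}, a $2$-cocycle defining it takes values in a finite-dimensional submodule. By Whitehead's lemma the extension splits, which gives $\mf s_i$. The $\mf s_i$-module $\g_i$ is an extension of two locally finite modules, so it is locally finite, the enveloping algebra of $\mf s_i$ being noetherian. The subalgebra $\mf s=\mf s_0$ is a complement of $\rad\g$, and it is regularizable by Theorem~\ref{T1}. This proves (1).

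\smallskip
{\bf 3.} Suppose that $\g$ satisfies $(*)$. By Step~2 we have $\g=\g^{\mf s}\oplus[\mf s,\g]$, where $\g^{\mf s}$ is the centralizer of $\mf s$. Since $\g^{\mf s}$ normalizes $[\mf s,\g]$, the subalgebra generated by $[\mf s,\g]$ is an ideal. It contains $\mf s$, so the quotient is both solvable and perfect, hence zero. Thus any finite subset of $\g$ lies in a subalgebra $\h$ generated by $\mf s$ and a finite-dimensional submodule $E=[\mf s,E]$. This $\h$ is finitely generated and perfect, and $\h/\rad\h\cong\mf s$. So it satisfies $(*)$ and is regularizable by Step~1. This proves (2).
\end{proof}

\section{Proof of Theorem~\ref{T4}, consequences and examples}\label{Send}

\begin{proof}[Proof of Theorem~\ref{T4}]
Clearly (a) implies (b) and (c). Under (b) or (c), $\g$ is almost solvable by Theorem~\ref{almost} and is generated by finitely many $\ad$-finite elements. Any Lie algebra with these two properties is finite-dimensional. This step also appears in \cite{Bel}, and we recall the argument.

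We use induction on $\dl(\rad\g)$. If the radical is not zero, let $N$ be the last non-zero term of its derived series. By induction $\g/N$ is finite-dimensional, so $N$ is a finitely generated $\g/N$-module. By a lemma of Kac \cite[\S1.2]{Kac}, a module over a finite-dimensional complex Lie algebra is locally finite if the algebra is generated by elements that act locally finitely on it. Hence $\dim N<\infty$.

So $\dim\g<\infty$, and Theorem~\ref{T1} gives (a).
\end{proof}

\begin{cor}\label{qp}
Let $U\subset M$ be a non-empty Zariski open set. Let $\g$ be a birationally integrable Lie algebra generated by finitely many regular vector fields on $U$ whose flows consist of automorphisms of $U$. Then $\g$ is finite-dimensional and regularizable.
\end{cor}

\begin{proof}
The space of regular vector fields on $U$ is a countable union of finite-dimensional subspaces $E_j$. Let $X$ be one of the generators and let $Y\in\g$. The sets $\{t:(\phi^X_t)^*Y\in E_j\}$ cover $\C$, so by Lemma~\ref{fam}(b) one of them equals $\C$. By \eqref{taylor}, all the $\ad_X^kY$ lie in that $E_j$. Thus condition (b) of Theorem~\ref{T4} holds.
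\end{proof}

Taking for $U$ the smooth locus of an irreducible affine variety, we recover the main theorem of \cite{Bel} in the case of complex affine domains.

\medskip

We end with the examples showing that the hypotheses of Theorem~\ref{T3} are needed.

\begin{ex}\label{E1}
On $\p^2$, the vector fields $x^2\partial_x$ and $x^2\partial_y$ generate the infinite-dimensional solvable algebra
\[
\g=\C\,x^2\partial_x\oplus x^2\C[x]\,\partial_y,
\]
because $[x^2\partial_x,x^k\partial_y]=kx^{k+1}\partial_y$. For a polynomial $P$ and $c\ne0$, the field $x^2(c\,\partial_x+P'(x)\partial_y)$ becomes $cx^2\partial_x$ in the coordinates $(x,y-P(x)/c)$. So every element of $\g$ is birationally integrable, and even unipotent. The algebra $\g$ has two generators and no quotient $\mf{sl}_2(\C)$, and it is not regularizable.
\end{ex}

\begin{ex}\label{E2}
On $\p^2$, let $\g$ consist of the vector fields
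\[
X_{a,b}=a(x)\partial_x+\big(b(x)-a'(x)y\big)\partial_y,\qquad a,b\in\C[x],\quad\deg a\le2 .
\]
The $X_{a,0}$ form a copy of $\mf{sl}_2(\C)$, and $[X_{a,0},b\,\partial_y]=(ab)'\partial_y$. So $\g$ is a perfect Lie algebra of infinite dimension, generated by $\mf{sl}_2(\C)$ and $\partial_y$. The fields $X_{0,b}$ are unipotent. If $a\ne0$ and $P'=b$, the function $H=ay-P$ is a first integral of $X_{a,b}$, and in the birational coordinates $(x,H)$ this field is $a(x)\partial_x$. Hence $\g$ is birationally integrable. It is finitely generated and has no quotient $\C$, and it is not regularizable.
\end{ex}

\begin{ex}\label{E3}
We construct a birationally integrable Lie algebra without a Levi subalgebra on the rational fourfold $\mathrm{SL}_2(\C)\times\C$, with coordinates $(\gamma,y)$. For $A\in\mf s=\mf{sl}_2(\C)$, let $\xi_A$ be the left-invariant vector field $\gamma\mapsto\gamma A$. Put
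\[
\tau=\operatorname{tr}\gamma,\qquad\tau_A=\xi_A\tau=\operatorname{tr}(\gamma A),\qquad z_A=\tau_A/\tau .
\]
If $e,h,f$ is the standard basis of $\mf s$, the functions $z_e,z_h,z_f$ are algebraically independent. Let $N=\tau^{-2}\C[z_e,z_h,z_f]$. We have $\xi_A\tau^{-2}=-2z_A\tau^{-2}$, and $\xi_Az_B+z_Az_B$ has degree at most one in the $z$'s. So, for $P$ of degree $k$,
\[
\xi_A(\tau^{-2}P)=\tau^{-2}\big(-(k+2)z_AP+\text{terms of degree at most }k\big).
\]
By the Poincar\'e--Birkhoff--Witt theorem, $N$ is a free $U(\mf s)$-module with generator $\tau^{-2}$.

We claim that all the fields $\xi_A+\nu\,\partial_y$, $\nu\in N$, are birationally integrable. This is clear for $A=0$. Let $A\ne0$ and write $A^2=\delta\,\mathrm{Id}$. Every linear function $\lambda$ of the entries of $\gamma$ satisfies $\xi_A^2\lambda=\delta\lambda$. The solutions $\tau,\tau_A$ have Wronskian $Q=\delta\tau^2-\tau_A^2\ne0$, which lies in the field $F$ of rational first integrals of $\xi_A$. So every such $\lambda$ lies in $F\tau+F\tau_A$, and $N\subset\tau^{-2}F[z_A]$. Since $\xi_Az_A=Q\tau^{-2}$, each $\nu\in N$ equals $\xi_A\mu$ for some $\mu\in F[z_A]$. Replacing $y$ by $y-\mu$ turns $\xi_A+\nu\,\partial_y$ into $\xi_A$, which proves the claim.

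Let $V$ be the Verma module of highest weight $0$, with generator $v$. Let $\pi\colon N\to V$ be the morphism of modules with $\pi(\tau^{-2})=fv$. Its image contains $\mf s v$, so
\[
\g=\{\xi_A+\nu\,\partial_y:\ A\in\mf s,\ \nu\in N,\ \pi(\nu)=Av\}
\]
is a birationally integrable Lie algebra that maps onto $\mf s$ with abelian kernel. A Levi subalgebra would be the graph of a $1$-cocycle $\nu\colon\mf s\to N$ with $\pi(\nu(A))=Av$. By Poincar\'e duality $H^1(\mf s,N)\cong H_2(\mf s,N)$, which is zero because $N$ is free. So $\nu(A)=\xi_A\nu_0$ for some $\nu_0\in N$, and $v-\pi(\nu_0)$ is killed by $\mf s$. This vector is not zero, since $\pi(N)$ is the proper submodule generated by $fv$. But $f$ acts injectively on $V$, a contradiction.
\end{ex}

\begin{obs}\label{sharp}
The triangular algebra $\bigoplus_{i=1}^n\big(\C x_i\oplus\C[x_1,\dots,x_{i-1}]\big)\partial_{x_i}$ has polynomial flows. For $k\geq1$ its $k$-th derived algebra is $\bigoplus_{i\ge k}\C[x_1,\dots,x_{i-1}]\partial_{x_i}$. So the bounds $n+1$ and $n$ of Theorem~\ref{T2} are attained.

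In Theorems~\ref{T2}, \ref{T3} and~\ref{T4} it is not enough to impose the hypotheses on generators. Indeed, $\mf{sl}_3(\C[x])\subset\Xr(\p^1\times\p^2)$ satisfies $(*)$ and is generated by finitely many unipotent $\ad$-finite vector fields, but it is not almost solvable.
\end{obs}

\end{document}
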